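\documentclass[a4paper,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{|||#1|||}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\NA}{NA}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Read norms with the diameter two property]{Read norms with the diameter two property and strictly convex bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}


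\begin{abstract}
Kadets, L\'opez-P\'erez and Mart\'{\i}n proved that Read's renorming of $c_0$ is weakly locally uniformly rotund, that its bidual is strictly convex, and that the non-empty relatively weakly open subsets of its ball have diameter at least $2/3$. Later renormings combined a strictly convex bidual with diameter $2-\eps$. We reach the optimal value $2$. Every separable Banach space containing $c_0$ is shown to have an equivalent norm with the diameter two property which is weakly locally uniformly rotund and uniformly rotund in every direction, whose dual is strictly convex, and whose bidual is strictly convex as soon as the dual is separable. This answers a question of Abrahamsen, Lima, Nygaard and Troyanski, and another one of Nygaard, P\~oldvere, Troyanski and Viil. For the same norm, pairwise non-proportional norm-attaining functionals are always linearly independent, which was previously achieved for three functionals. On $c_0$, the norm is of class $C^\infty$.
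\end{abstract}

\maketitle

\section{Introduction}
C.~J.~Read \cite{Read} found a renorming $\mathcal R$ of $c_0$ in which no subspace of finite codimension $n\geq 2$ is proximinal, and M.~Rmoutil \cite{Rmoutil} showed that the set of norm-attaining functionals on $\mathcal R$ contains no two-dimensional subspace. These results solved problems of I.~Singer and G.~Godefroy, respectively. Here a subspace $Z$ of a Banach space $X$ is \emph{proximinal} if each point of $X$ has a nearest point in $Z$, and $\NA(X)$ will stand for the set of those $f\in X^*$ which attain their supremum on the unit ball. Following \cite{KLMW}, we speak of a \emph{Read norm} when this set contains no two-dimensional subspace.

The geometry of $\mathcal R$ was studied by V.~Kadets, G.~L\'opez-P\'erez and M.~Mart\'{\i}n \cite{KLM}, who found two features pulling in opposite directions. The ball is very round: $\mathcal R^{**}$ is strictly convex and $\mathcal R$ is weakly locally uniformly rotund (WLUR). Yet its non-empty relatively weakly open subsets all have diameter at least $2/3$, so $\mathcal R^*$ is $2/3$-rough. Together with D.~Werner \cite{KLMW}, the same authors built Read norms on all subspaces of $\ell_\infty$ containing a copy of $c_0$, and raised $2/3$ to $2-\eps$, keeping the bidual strictly convex when the dual is separable. They left open whether these norms can be taken WLUR on separable spaces. More recently, Mart\'{\i}n \cite{Martin} obtained a smooth renorming of $c_0$ with strictly convex bidual in which any three pairwise non-proportional norm-attaining functionals are linearly independent.

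Removing the $\eps$ runs into an open problem, even if one forgets about norm-attaining functionals. A Banach space has the \emph{diameter two property} (D2P) if all non-empty relatively weakly open subsets of its unit ball have diameter $2$. This property is known to coexist with strict convexity and with midpoint local uniform rotundity, see \cite{AHNTT,AHLT,DKP,NPTV}. As far as we know, however, the following questions have remained unanswered.
\begin{itemize}
\item[(Q1)] Can a Banach space with the D2P have a strictly convex bidual?
\item[(Q2)] Can a Banach space with the D2P be uniformly rotund in every direction (URED)?
\end{itemize}
The first is due to T.~A.~Abrahamsen, V.~Lima, O.~Nygaard and S.~Troyanski \cite[Section~2]{ALNT} and is repeated in \cite[Remark~4.3]{NPTV}. The second was raised by O.~Nygaard, M.~P\~oldvere, S.~Troyanski and T.~Viil \cite[Section~1]{NPTV}. The known partial results are negative. Both answers are no for spaces having a norm-one projection onto a proper subspace of finite codimension \cite{NPTV}, and the bidual is never strictly convex if all convex combinations of slices of the ball have diameter $2$ \cite[Corollary~2.6]{ALNT}.

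We show that both answers are yes, and that the example can be a Read norm in a very strong sense.

\begin{theorem}\label{thm-main}
Let $X$ be a separable Banach space containing an isomorphic copy of $c_0$, and let $\eps>0$. There is an equivalent norm $\nn{\cdot}$ on $X$ such that $\X=(X,\nn{\cdot})$ has the following properties:
\begin{itemize}
\item[(a)] if $X^*$ is separable, then $\X^{**}$ is strictly convex, so $\X^*$ is smooth;
\item[(b)] $\X$ has the D2P, so $\X^*$ is $2$-rough; besides, all convex combinations of slices of its unit ball have diameter at least $2-\eps$;
\item[(c)] $\X$ is WLUR and URED;
\item[(d)] $\X^*$ is strictly convex, so $\X$ is smooth;
\item[(e)] every family of pairwise non-proportional non-zero elements of $\NA(\X)$ is linearly independent.
\end{itemize}
For $X=c_0$, the norm can be chosen to be also of class $C^\infty$ away from the origin.
\end{theorem}

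Thus the rotundity properties found in \cite{KLM} are kept while $2/3$ becomes $2$. In particular, a WLUR space may have the D2P (cf.\ \cite[Question~2]{AHNTT}), and every separable space containing $c_0$ has a WLUR Read norm. Assertion (e) extends the theorem of \cite{Martin} from three functionals to any number of them. We do not treat the non-separable spaces considered in \cite{KLMW,Martin}.

Read's norm, and the basic norms of \cite{KLMW,Martin}, have the form $\|x\|+\|Rx\|$ with $R$ compact. The second summand supplies the rotundity, but it is also the source of the loss in the diameter. We attach instead a different perturbation to each coordinate of $c_0$, designed to be almost zero at the points where that coordinate is needed to produce diameter two. Several ingredients are borrowed. Perturbing a norm by means of a dense sequence of functionals is Read's idea. Choosing the functionals so that their coefficients can be recovered from a norm-attaining functional comes from \cite{KLMW}, and combining this with smoothness comes from \cite{Martin}. Sums of increasing powers are a classical way of smoothing the norm of $c_0$ (see \cite[Chapter~V]{DGZ}), and they appear in connection with the D2P in the introduction of \cite{AHNTT}. Assigning new coordinates to the points of a dense sequence, as in the Poulsen simplex, has been used for diameter two renormings in \cite{BLR}.

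All spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\langle x,f\rangle$ for the action of $f\in X^*$ on an element $x$ of $X$ or $X^{**}$. A norm and its dual norm are denoted by the same symbol. A \emph{slice} of $B_X$ is a non-empty intersection of $B_X$ with an open half-space. For a real-valued convex function $F$ we put
$$
\Delta F(x,y)=\frac{F(x)+F(y)}{2}-F\Bigl(\frac{x+y}{2}\Bigr)\geq 0.
$$
This quantity is additive in $F$, and it equals $\frac14\|x-y\|_2^2$ when $F$ is the square of a Hilbert norm $\|\cdot\|_2$. A norm is \emph{locally uniformly rotund} (LUR) if $\Delta\|\cdot\|^2(y,y_m)\to0$ implies $\|y-y_m\|\to0$. Our reference for renorming theory is \cite{DGZ}.

We close the introduction with the definition of the norm. From now on, $X$ and $\eps$ are as in Theorem~\ref{thm-main}, and we assume that $\eps\leq1/4$. Copies of $c_0$ in separable spaces are complemented \cite{Sobczyk}, so we may write $X=Y\oplus c_0$ and $X^{**}=Y^{**}\oplus\ell_\infty$; when $X=c_0$ we take $Y=\{0\}$. We give $Y$ the LUR norm $\|\cdot\|$ of Lemma~\ref{lemma-Y} below. Let $e_j$ and $e_j^*$ ($j\in\N=\{1,2,\dots\}$) be the unit vectors and coordinate functionals of the summand $c_0$. For $x\in X^{**}$, let $Px$ be its component in $Y^{**}$ and $x(j)=\langle x,e_j^*\rangle$, and put
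$$
a_0(x)=\|Px\|,\qquad a_n(x)=|x(n)|\quad(n\in\N),\qquad \|x\|_0=\sup_{n\geq0}a_n(x).
$$
We also write $P_Nx=Px+\sum_{j\leq N}x(j)e_j$, and
$$
X_{00}=Y\oplus c_{00},\quad \Omega=\{x\in X^{**}\colon\|x\|_0<2\},\quad K=\{f\in X^*\colon\|f\|_0\leq1\}.
$$

Take a countable set $D\subset K\cap(Y^*\oplus c_{00})$ which contains $0$ and all the $e_j^*$ and is weak$^*$-dense in $K$. If $X^*$ is separable, take it norm dense in $K$. Let $(d_k)_{k\in\N}$ be a sequence in $D$ in which each element of $D$ occurs infinitely often. Inserting zeros, we arrange that
\begin{equation}\label{eq-dk}
\langle e_j,d_k\rangle=0\qquad\text{whenever } j>k.
\end{equation}
Fix pairwise disjoint infinite sets $A_k\subset\N$ and let
$$
v_k=d_k+\sum_{j\in A_k}2^{-j}e_j^*\qquad(k\in\N),
$$
so that $\|v_k\|_0\leq2$ and $\|v_k-d_k\|_0\to0$. Define $T\colon X^{**}\longrightarrow\ell_2$ by
$$
Tx=\bigl(0,\ 4^{-1}\langle x,d_1\rangle,\ 4^{-2}\langle x,d_2\rangle,\ \dots\bigr).
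$$
This operator is compact and weak$^*$-to-norm continuous on bounded sets. It is injective on $X$, and on all of $X^{**}$ if $X^*$ is separable. By \eqref{eq-dk}, $\|Te_j\|_2\leq2\cdot4^{-j}$.

Next, choose a sequence $(b_n)_{n\geq0}$ in the unit ball of $(X,\|\cdot\|_0)$ such that $b_n=0$ for odd $n$ and the terms with even index are dense in that ball. Put
$$
u_n=Tb_n+(2^{-n},0,0,\dots)\qquad(n\geq0).
$$
The sequence $(u_n)$ is relatively compact in $\ell_2$, and $\pm u_n\notin T(X^{**})$. For $h,u\in\ell_2$, $x\in X^{**}$ and $n\geq0$, let
\begin{align*}
\varphi(h,u)&=\|h-u\|_2+\|h+u\|_2-2\|u\|_2,\\
\theta(x)&=\|Px\|^2+\|Tx\|_2^2+\sum_{k\in\N}4^{-k}\bigl(\cosh\langle x,v_k\rangle-1\bigr),\\
\rho_n(x)&=\delta\Bigl(\varphi(Tx,u_n)+\|Tx-2x(n+1)Tb_n\|_2^2+2^{-n}\theta(x)\Bigr),\\
\Phi_n(x)&=a_n(x)^2+\rho_n(x).
\end{align*}
The three summands in the definition of $\rho_n$ are convex, even, non-negative and zero at the origin, and they are Lipschitz on $\Omega$ with constants independent of $n$. We fix $\delta>0$ so small that
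\begin{equation}\label{eq-rho}
|\rho_n(x)-\rho_n(y)|\leq\frac\eps4\|x-y\|_0,\quad\text{and hence}\quad 0\leq\rho_n(x)\leq\frac\eps2,
\end{equation}
for all $x,y\in\Omega$ and $n\geq0$. In particular, every $\Phi_n$ is $5$-Lipschitz on $\Omega$.

The function $\varphi(\cdot,u)$ vanishes on the segment $[-u,u]$, and its other level sets are ellipsoids with foci $\pm u$. So it is affine only on segments which are collinear with the origin, and this is the key to (Q1). The second summand of $\rho_n$ takes care of (Q2), and the hyperbolic cosines are responsible for (e).

Finally, fix a convex $C^\infty$ function $\psi\colon\R\longrightarrow[0,\infty)$ which vanishes exactly on $(-\infty,1/2]$ and satisfies $\psi(1)=1$, and let $\psi_n=\psi^{n+1}$. Each $\psi_n$ is convex and non-decreasing, $\psi_n'>0$ on $(1/2,\infty)$, and
\begin{equation}\label{eq-summable}
\sum_{n\geq0}\psi_n(q)<\infty\qquad\text{for every } q<1.
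\end{equation}
For $x\in X^{**}$ define
\begin{equation}\label{eq-norm}
M(x)=\sum_{n\geq0}\psi_n\bigl(\Phi_n(x)\bigr)\in[0,\infty],\qquad \nn{x}=\inf\{\lambda>0\colon M(x/\lambda)\leq1\}.
\end{equation}
We write $M_N=\sum_{n=0}^N\psi_n\circ\Phi_n$, $C=\{x\in X^{**}\colon M(x)\leq1\}$ and $\X=(X,\nn{\cdot})$. The function $M$ is convex and even, $M(0)=0$, and
\begin{align}
x\in C\ &\Longrightarrow\ \Phi_n(x)\leq1\text{ for all }n\ \Longrightarrow\ \|x\|_0\leq1,\label{eq-inC}\\
x\in\Omega,\ a_n(x)\leq\tfrac12\ &\Longrightarrow\ \Phi_n(x)\leq\tfrac12\ \Longrightarrow\ \psi_n\bigl(\Phi_n(x)\bigr)=0.\label{eq-vanish}
\end{align}
Therefore $\nn{\cdot}$ is a norm on $X^{**}$, and $\|x\|_0\leq\nn{x}\leq2\|x\|_0$.

\section{The results}

We begin with the auxiliary norm on $Y$. It is produced by a standard infimal convolution, which we spell out because we need it to work in the bidual.

\begin{lemma}\label{lemma-Y}
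Every separable Banach space $Y$ has an equivalent LUR norm $\|\cdot\|$ such that $t\longmapsto\|y+th\|^2$ is differentiable for all $y\in Y^{**}$ and $h\in Y$.
\end{lemma}

\begin{proof}
By M.~I.~Kadets' theorem \cite[Theorem~II.2.6]{DGZ}, $Y$ has an equivalent LUR norm $|\cdot|$. Take a bounded operator $R\colon\ell_2\longrightarrow Y$ with dense range and define an equivalent norm by
$$
\|y\|^2=\min\bigl\{|y-R\xi|^2+\|\xi\|_2^2\colon\xi\in\ell_2\bigr\};
$$
the minimum exists by reflexivity. If it is attained at $\xi$ for $y$ and at $\xi_m$ for $y_m$, then
$$
\Delta\|\cdot\|^2(y,y_m)\geq\Delta|\cdot|^2(y-R\xi,y_m-R\xi_m)+\tfrac14\|\xi-\xi_m\|_2^2,
$$
so $\|\cdot\|$ is LUR. Testing the minimum with $\xi\pm\zeta$ gives
$$
\|y+R\zeta\|^2+\|y-R\zeta\|^2\leq2\|y\|^2+2\|\zeta\|_2^2\qquad(y\in Y,\ \zeta\in\ell_2).
$$
This extends to $y\in Y^{**}$ by Goldstine's theorem and the weak$^*$ lower semicontinuity of the norm. Hence $\|y+th\|^2+\|y-th\|^2-2\|y\|^2=o(t)$ for $y\in Y^{**}$ and $h\in R(\ell_2)$. As $\|\cdot\|^2$ is locally Lipschitz, the same holds for every $h\in Y$. For a convex function, this means differentiability.
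\end{proof}

The next result, a counterpart of \cite[Proposition~1]{KLM}, identifies the bidual norm. It relies on the following observation: for every $x\in\Omega$,
\begin{equation}\label{eq-eta}
\eta_N(x):=\max_{0\leq n\leq N}|\Phi_n(P_Nx)-\Phi_n(x)|\longrightarrow0\quad\text{as } N\to\infty,\ N\text{ odd}.
\end{equation}
Indeed, if $N$ is odd and $n\leq N$, then replacing $x$ by $P_Nx$ does not change $Px$, $a_n(x)$ or $x(n+1)b_n$ (note that $b_N=0$). It remains to use that $P_Nx\to x$ weak$^*$, and that both $T$ and the series in the definition of $\theta$ are weak$^*$-continuous on bounded sets.

\begin{prop}\label{prop-bidual}
The unit ball of $\X^{**}$ is $C$. Thus the norm of $\X^{**}$ is given by \eqref{eq-norm}.
\end{prop}

\begin{proof}
Each $\Phi_n$ is weak$^*$ lower semicontinuous on bounded sets, and hence so is $M$. By \eqref{eq-inC}, $C$ is weak$^*$-compact. In particular, $C=\{x\in X^{**}\colon\nn{x}\leq1\}$ and $B_\X=C\cap X$. By Goldstine's theorem, it suffices to show that every $z\in\lambda C$, where $0<\lambda<1$, lies in the weak$^*$-closure of $B_\X$.

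By convexity, $M(z)\leq\lambda$ and $\Phi_n(z)\leq\lambda$ for all $n$. Using \eqref{eq-vanish}, and then \eqref{eq-eta}, \eqref{eq-summable} and dominated convergence, we obtain along the odd integers
$$
M(P_Nz)=M_N(P_Nz)\leq\sum_{n\geq0}\psi_n\bigl(\Phi_n(z)+\eta_N(z)\bigr)\longrightarrow M(z)<1.
$$
So $M(P_Nz)<1$ for all large odd $N$. Fix such an $N$ and take a net $(y_\alpha)$ in $Y$ which converges weak$^*$ to $Pz$ with $\|y_\alpha\|\leq\|Pz\|$; then $\|y_\alpha\|\to\|Pz\|$. The points $x_\alpha=y_\alpha+\sum_{j\leq N}z(j)e_j$ converge weak$^*$ to $P_Nz$, and
$$
M(x_\alpha)=M_N(x_\alpha)\longrightarrow M_N(P_Nz)<1.
$$
Hence $P_Nz$ is in the weak$^*$-closure of $B_\X$. Letting $N\to\infty$, so is $z$.
\end{proof}

All the rotundity properties will be deduced from one lemma. It says that the convexity of $\theta$ is felt by the norm, unless the functions $\Phi_n$ with large $n$ come close to $1$.

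\begin{lemma}\label{lemma-key}
Let $(x_m)$ and $(y_m)$ be sequences in $C$ whose midpoints $z_m=(x_m+y_m)/2$ satisfy $\nn{z_m}\to1$. Suppose that there are $q<1$ and $N\in\N$ such that $\Phi_n(z_m)\leq q$ for all $n>N$ and all $m$. Then
$$
\|T(x_m-y_m)\|_2\longrightarrow0\qquad\text{and}\qquad\Delta\|\cdot\|^2(Px_m,Py_m)\longrightarrow0.
$$
\end{lemma}

\begin{proof}
It is enough to prove that $\Delta\theta(x_m,y_m)\to0$. If this fails, we may pass to a subsequence for which $\Delta\theta(x_m,y_m)\geq c>0$ and the limits
$$
t_n=\lim_m\Phi_n(z_m),\qquad s_n=\lim_m\frac{\Phi_n(x_m)+\Phi_n(y_m)}{2}
$$
exist for all $n\geq0$. Then $s_n-t_n\geq\delta2^{-n}c>0$. The convexity of $\psi_n$ and Fatou's lemma give $\sum_n\psi_n(s_n)\leq1$.

Choose scalars $\lambda_m\to1$ with $\nn{\lambda_mz_m}>1$, that is, $M(\lambda_mz_m)>1$. Since the $\Phi_n$ are $5$-Lipschitz on $\Omega$, we have $\sup_n|\Phi_n(\lambda_mz_m)-\Phi_n(z_m)|\to0$. So, for large $m$, $\Phi_n(\lambda_mz_m)\leq(1+q)/2$ for all $n>N$. By \eqref{eq-summable} and dominated convergence,
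$$
\sum_{n\geq0}\psi_n(t_n)=\lim_mM(\lambda_mz_m)\geq1.
$$
In particular, $t_n>1/2$ for some $n$, and for this index $\psi_n(t_n)<\psi_n(s_n)$. We reach the contradiction $1\leq\sum_n\psi_n(t_n)<\sum_n\psi_n(s_n)\leq1$.
\end{proof}

We can now prove assertion (a). A space is \emph{strictly convex} when the midpoint of two distinct unit vectors always has norm less than one.

\begin{theorem}\label{thm-bidual}
If $X^*$ is separable, then $\X^{**}$ is strictly convex.
\end{theorem}

\begin{proof}
Suppose that $x,y\in X^{**}$ are distinct and that $x$, $y$ and $z=(x+y)/2$ all have norm one. As $T$ is injective on $X^{**}$, we have $Tx\neq Ty$; let $L$ be the affine line through these two points. Lemma~\ref{lemma-key}, applied to constant sequences, forces $\limsup_n\Phi_n(z)=1$. So there are $n_1<n_2<\cdots$ and $u\in\ell_2$ with $\Phi_{n_i}(z)\to1$ and $u_{n_i}\to u$. By \eqref{eq-inC},
$$
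0\leq\Delta\Phi_{n_i}(x,y)\leq1-\Phi_{n_i}(z)\longrightarrow0.
$$
For $\sigma=\pm1$, the function $\Phi_n$ is the sum of $\delta\|T(\cdot)-\sigma u_n\|_2$ and a convex function. Passing to the limit, we get
$$
\|Tx-\sigma u\|_2+\|Ty-\sigma u\|_2=\|(Tx-\sigma u)+(Ty-\sigma u)\|_2.
$$
Hence the distinct vectors $Tx-\sigma u$ and $Ty-\sigma u$ are linearly dependent, which means that $\sigma u\in L$. Thus $L$ contains $u$ and $-u$, and therefore it contains $0$. By injectivity, $(1-t)x+ty=0$ for some $t\in\R$. Since $\nn{x}=\nn{y}=1$, this gives $|1-t|=|t|$. So $t=1/2$ and $z=0$, a contradiction.
\end{proof}

A space is \emph{smooth} if each unit vector has a unique norming functional of norm one. This is the case whenever the dual is strictly convex.

\begin{corollary}
If $X^*$ is separable, then $\X^*$ is smooth.
\end{corollary}

We turn to assertion (b). The point is that $\rho_n$ nearly vanishes at the vectors $b_n\pm se_n+\frac12e_{n+1}$ when $b_n$ is close to a fixed vector and $n$ is large.

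\begin{theorem}\label{thm-D2P}
Every non-empty relatively weakly open subset of $B_\X$ has diameter $2$. Every finite convex combination of such sets, and in particular of slices, has diameter at least $2-\eps$.
\end{theorem}

\begin{proof}
Let $U\subset B_\X$ be non-empty and relatively weakly open. By density, $U$ contains some $x\in X_{00}$ with $\nn{x}<1$, and $M(x)<1$ by convexity. Take $N$ with $P_Nx=x$. Since $\|x\|_0\leq1$, there is an infinite set $J$ of even integers greater than $N+1$ along which $b_n\to x$. Fix $0<s<1$ and put
$$
x_n^\pm=x\pm se_n+\tfrac12e_{n+1}\in\Omega\qquad(n\in J).
$$
Let $n\to\infty$ in $J$. Then $x_n^\pm\to x$ weakly and $Px_n^\pm=Px$, so $Tx_n^\pm\to Tx$ and $M_N(x_n^\pm)\to M_N(x)=M(x)$. Moreover, $u_n\to Tx$, whence
$$
\varphi(Tx_n^\pm,u_n)\longrightarrow\varphi(Tx,Tx)=0,
$$
and
$$
Tx_n^\pm-2x_n^\pm(n+1)Tb_n=Tx_n^\pm-Tb_n\longrightarrow0.
$$
As $\theta$ is bounded on $\Omega$, it follows that $\rho_n(x_n^\pm)\to0$. By \eqref{eq-vanish} and \eqref{eq-summable},
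$$
M(x_n^\pm)=M_N(x_n^\pm)+\psi_n\bigl(s^2+\rho_n(x_n^\pm)\bigr)\longrightarrow M(x)<1.
$$
So, for large $n\in J$, both $x_n^+$ and $x_n^-$ belong to $B_\X$, and then to $U$. Their distance is $2s\nn{e_n}\geq2s$. Since $s<1$ was arbitrary, $U$ has diameter $2$.

For the second statement take $s=1-\eps/2$, so that $s^2+\eps/2<1$. With $U$, $x$ and $N$ as before, \eqref{eq-rho} and \eqref{eq-vanish} give, for $n>N$,
$$
M(x\pm se_n)\leq M_N(x\pm se_n)+\psi_n(s^2+\eps/2)\longrightarrow M(x)<1.
$$
Thus $x\pm se_n\in U$ for \emph{all} large $n$. Given finitely many sets $U$, one $n$ serves for all of them, and any convex combination of these sets contains two points whose difference is $2se_n$.
\end{proof}

A norm is \emph{$r$-rough} if $\limsup_{\|h\|\to0}(\|x+h\|+\|x-h\|-2\|x\|)/\|h\|\geq r$ at every point $x$; necessarily $r\leq2$. A dual norm is $r$-rough exactly when all slices of the ball of the predual have diameter at least $r$ \cite[Proposition~I.1.11]{DGZ}.

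\begin{corollary}
The norm of $\X^*$ is $2$-rough.
\end{corollary}

Our next goal is assertion (c). A space $E$ is \emph{WLUR} if $y_m\to x$ weakly whenever $x,y_m\in S_E$ and $\|x+y_m\|\to2$. It is \emph{URED} if $r_m\to0$ whenever $h\in E\setminus\{0\}$, $x_m,y_m\in B_E$, $x_m-y_m=r_mh$ and $\|x_m+y_m\|\to2$.

\begin{theorem}\label{thm-WLUR}
The space $\X$ is WLUR and URED.
\end{theorem}

\begin{proof}
Let $x,y_m\in S_\X$ satisfy $\nn{x+y_m}\to2$. Choose $N$ such that $|x(n)|\leq1/2$ for $n>N$. By \eqref{eq-inC}, \eqref{eq-vanish} and convexity, $\Phi_n\bigl((x+y_m)/2\bigr)\leq3/4$ for all $n>N$ and all $m$, so Lemma~\ref{lemma-key} applies. As $Y$ is LUR, we get $Py_m\to Px$ in norm. As $T(y_m-x)\to0$ and $e_j^*\in D$, we get $y_m(j)\to x(j)$ for every $j$. The sequence $(y_m)$ is bounded, so it converges weakly to $x$.

Now let $h\in X\setminus\{0\}$ and $x_m,y_m\in B_\X$ satisfy $x_m-y_m=r_mh$ and $\nn{x_m+y_m}\to2$. If $r_m\not\to0$, we may assume that $|r_m|\geq r>0$ for all $m$. The numbers
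$$
c_n=\|Th-2h(n+1)Tb_n\|_2^2+2^{-n}\|Th\|_2^2\qquad(n\geq0)
$$
are positive, and they converge to $\|Th\|_2^2>0$ because $h(n+1)\to0$. So $c=\inf_nc_n>0$, and for all $n$ and $m$,
$$
\Phi_n\Bigl(\frac{x_m+y_m}{2}\Bigr)\leq1-\Delta\Phi_n(x_m,y_m)\leq1-\frac{\delta r_m^2c_n}{4}\leq1-\frac{\delta r^2c}{4}.
$$
Lemma~\ref{lemma-key} yields $|r_m|\,\|Th\|_2\to0$, a contradiction.
\end{proof}

\begin{remark}
Assertions (a)--(c) cannot be pushed much further. A LUR ball has slices of arbitrarily small diameter, so WLUR cannot be replaced by LUR. The bound $2-\eps$ for convex combinations of slices cannot be replaced by $2$ in the presence of (a), by \cite[Corollary~2.6]{ALNT}. Finally, WLUR, URED and strict convexity of the bidual all follow from \emph{weak uniform rotundity}, which requires that $x_m-y_m\to0$ weakly whenever $x_m,y_m\in B_E$ and $\|x_m+y_m\|\to2$. This common strengthening is incompatible with the D2P: given $f\in S_{E^*}$, the D2P provides $x_m$ and $-y_m$ in the slice $\{x\in B_E\colon\langle x,f\rangle>1/2\}$ with $\|x_m+y_m\|\to2$, and then $\langle x_m-y_m,f\rangle>1$.
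\end{remark}

In \cite{KLM,KLMW} a strictly convex dual is obtained through a second renorming. Our norm already has this property. In the proof we write
$$
F'(z;w)=\lim_{t\downarrow0}\frac{F(z+tw)-F(z)}{t}
$$
for a real-valued convex function $F$. This derivative is sublinear in $w$, and $F'(z;w)\leq F(z+w)-F(z)$. Note also that
\begin{equation}\label{eq-diff}
t\longmapsto\Phi_n(z+th)\ \text{ is differentiable}\qquad(z\in X^{**},\ h\in X,\ n\geq0),
\end{equation}
by Lemma~\ref{lemma-Y} and because $\pm u_n\notin T(X^{**})$.

\begin{theorem}\label{thm-dual}
The space $\X^*$ is strictly convex, and so $\X$ is smooth.
\end{theorem}

\begin{proof}
Suppose that $f,g\in S_{\X^*}$ are distinct and $\nn{f+g}=2$. By Proposition~\ref{prop-bidual}, there is $z\in C$ with $\langle z,f\rangle=\langle z,g\rangle=1$. Then $\nn{z}=1$, and $f$, $g$ are linearly independent. We have $M(z)>0$. Otherwise $\Phi_n(z)\leq1/2$ for all $n$, and for $\lambda>1$ close to $1$ we would get $M(\lambda z)\leq\sum_n\psi_n\bigl(\frac12+5(\lambda-1)\bigr)\leq1$, which is impossible.

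Choose $h\in X_{00}$ with $\|h\|_0\leq1$ and $\kappa\in(0,1)$ such that $\langle h,f\rangle>\kappa$ and $\langle h,g\rangle<-\kappa$. Then fix an odd $N$ so large that
$$
P_Nh=h,\qquad M_N(z)>0,\qquad\eta_N(z)\leq\kappa/2,
$$
and that the vectors
$$
w_\pm=\pm h-\kappa z+(P_Nz-z)
$$
satisfy $\langle w_+,f\rangle>0$ and $\langle w_-,g\rangle>0$. This is possible by \eqref{eq-eta} and since $P_Nz\to z$ weak$^*$. Let $0<t<1/3$. As $\|w_\pm\|_0\leq3$, both points $z+tw_\pm$ lie in $\Omega$. They lie outside $C$, as is seen by applying $f$ and $g$, respectively. Hence
\begin{equation}\label{eq-increase}
M(z+tw_\pm)>1\geq M(z).
\end{equation}

The terms of $M$ with $n>N$ cannot account for this increase. Indeed, for such $n$, the $n$-th coordinate of $z+tw_\pm$ is $(1-t-t\kappa)z(n)$, where $0<1-t-t\kappa<1-t$. If $|z(n)|\leq1/2$, then $\psi_n(\Phi_n(z+tw_\pm))=0$ by \eqref{eq-vanish}. If $|z(n)|>1/2$, then \eqref{eq-rho} and $\eps\leq1/4$ give
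$$
\Phi_n(z+tw_\pm)\leq(1-t)z(n)^2+\rho_n(z)+\frac{3t\eps}{4}\leq\Phi_n(z).
$$
So \eqref{eq-increase} implies $M_N(z+tw_\pm)>M_N(z)$ for $0<t<1/3$. Consequently,
\begin{equation}\label{eq-head}
0\leq M_N'(z;w_+)+M_N'(z;w_-)=\sum_{n=0}^N\psi_n'\bigl(\Phi_n(z)\bigr)\bigl(\Phi_n'(z;w_+)+\Phi_n'(z;w_-)\bigr).
\end{equation}

On the other hand, $\Phi_n'(z;h)+\Phi_n'(z;-h)=0$ by \eqref{eq-diff}. Sublinearity then gives, for $n\leq N$,
\begin{align*}
\Phi_n'(z;w_+)+\Phi_n'(z;w_-)&\leq2\kappa\,\Phi_n'(z;-z)+2\,\Phi_n'(z;P_Nz-z)\\
&\leq-2\kappa\,\Phi_n(z)+2\eta_N(z)\leq\kappa\bigl(1-2\Phi_n(z)\bigr).
\end{align*}
Thus the $n$-th summand in \eqref{eq-head} is negative if $\Phi_n(z)>1/2$, and it is zero otherwise. Since $M_N(z)>0$, the first case does occur, and this contradicts \eqref{eq-head}.
\end{proof}

We now prove assertion (e). The idea is that a functional which attains its norm at $x$ displays the numbers $\sinh\langle x,v_k\rangle$ in the asymptotic behaviour of its coordinates.

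\begin{theorem}\label{thm-NA}
If $f_1,\dots,f_r\in\NA(\X)$ are non-zero and pairwise non-proportional, then they are linearly independent.
\end{theorem}

\begin{proof}
Let $x\in S_\X$. Since $x(n)\to0$, \eqref{eq-vanish} provides $N$ such that $M=M_N$ in a neighbourhood of $x$. So $M$ is continuous at $x$, which forces $M(x)=1$. By \eqref{eq-diff} and convexity, $M|_X$ has a G\^ateaux derivative $M'(x)\in X^*$. The inequality $\langle y-x,M'(x)\rangle\leq M(y)-1$ shows that
\begin{equation}\label{eq-support}
\langle x,M'(x)\rangle\geq1\qquad\text{and}\qquad\langle y,M'(x)\rangle\leq\langle x,M'(x)\rangle\quad(y\in B_\X).
\end{equation}
As $\X$ is smooth, the functionals attaining their norm at $x$ are multiples of $M'(x)$.

We compute $\langle e_j,M'(x)\rangle$ for $j>N+1$. A displacement in the direction $e_j$ does not affect $Px$, $a_n(x)$ or $x(n+1)$ for $n\leq N$. The terms of $\Phi_0,\dots,\Phi_N$ which involve $T$ are locally Lipschitz in $Tx$, so they contribute $O(\|Te_j\|_2)=O(4^{-j})$ as $j\to\infty$. Therefore,
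$$
\langle e_j,M'(x)\rangle=c(x)\sum_{l\in\N}4^{-l}\sinh\bigl(\langle x,v_l\rangle\bigr)\,\langle e_j,v_l\rangle+O(4^{-j}),
$$
where $c(x)=\delta\sum_{n=0}^N2^{-n}\psi_n'(\Phi_n(x))$ is positive because $M(x)>0$. Fix $k$ and let $j\in A_k$. Then $\langle e_j,v_l-d_l\rangle$ equals $2^{-j}$ for $l=k$ and $0$ for $l\neq k$, while $\sum_l4^{-l}|\langle e_j,d_l\rangle|=O(4^{-j})$ by \eqref{eq-dk}. It follows that
\begin{equation}\label{eq-recover}
\lim_{j\in A_k,\ j\to\infty}2^j\langle e_j,M'(x)\rangle=c(x)\,4^{-k}\sinh\langle x,v_k\rangle\qquad(k\in\N).
\end{equation}

After rescaling, we may assume that $f_i=M'(x_i)$ with $x_i\in S_\X$. Since $M$ is even and the $f_i$ are pairwise non-proportional, $x_i\neq\pm x_l$ for $i\neq l$. Suppose that $\sum_i\alpha_if_i=0$. By \eqref{eq-recover}, the weak$^*$-continuous function
$$
G(g)=\sum_{i=1}^r\alpha_i\,c(x_i)\sinh\langle x_i,g\rangle\qquad(g\in X^*)
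$$
vanishes at every $v_k$. Each element of $D$ is the limit of a subsequence of $(v_k)$, so $G$ vanishes on $D$, and hence on $K$. Pick $g\in K$ which annihilates none of the finitely many non-zero vectors $x_i$ and $x_i\pm x_l$ ($i\neq l$), and let $\mu_i=\langle x_i,g\rangle$. The $2r$ numbers $\pm\mu_i$ are distinct, and
$$
\sum_{i=1}^r\alpha_i\,c(x_i)\bigl(\exp(\mu_it)-\exp(-\mu_it)\bigr)=2G(tg)=0\qquad(|t|\leq1).
$$
Exponentials with distinct exponents are linearly independent on any interval, so all the $\alpha_i$ are zero.
\end{proof}

In particular, $\nn{\cdot}$ is a Read norm. The following consequence was obtained in \cite{Martin} for $n=2$, for the norms constructed there.

\begin{corollary}\label{cor-proximinal}
Let $n\in\N$. The intersection of $\NA(\X)$ with an $n$-dimensional subspace of $\X^*$ is contained in the union of $n$ lines through the origin. If $Z$ is a closed subspace of $\X$ of codimension $n$, then at most $2n$ points $x\in S_\X$ satisfy $\dist(x,Z)=1$. Hence $Z$ is not proximinal when $n\geq2$.
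\end{corollary}

\begin{proof}
The first statement is immediate from Theorem~\ref{thm-NA}. If $x\in S_\X$ and $\dist(x,Z)=1$, the Hahn--Banach theorem gives $f\in Z^\perp$ with $\nn{f}=\langle x,f\rangle=1$. There are at most $2n$ such functionals, and each of them determines $x$, since $\X$ is strictly convex by Theorem~\ref{thm-WLUR}. If $Z$ is proximinal, every element of $S_{\X/Z}$ is the class of one of these points. So $S_{\X/Z}$ is finite and $n=1$.
\end{proof}

The number $n$ of lines cannot be lowered in any infinite-dimensional Banach space: norm-attaining functionals separate points, so one can always find $n$ linearly independent ones. We finish with the case of $c_0$, which completes the proof of Theorem~\ref{thm-main}.

\begin{example}
{\slshape There is an equivalent norm on $c_0$, of class $C^\infty$ away from the origin, which has the D2P, is WLUR and URED, has strictly convex dual and bidual, and satisfies the conclusions of Theorem~\ref{thm-NA} and Corollary~\ref{cor-proximinal}. Its dual norm is both smooth and $2$-rough. In particular, (Q1) and (Q2) have affirmative answers.}

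Take $X=c_0$ and $Y=\{0\}$; only the differentiability remains to be checked. Now $P=0$, and each $\Phi_n$ is of class $C^\infty$ on $X$, because $\pm u_n\notin T(X)$ and the sequence $(v_k)$ is bounded. By \eqref{eq-vanish}, the sum defining $M$ is locally finite on $X\cap\Omega$, so $M$ is of class $C^\infty$ there. For $x\neq0$, the number $\lambda=\nn{x}$ solves the equation $M(x/\lambda)=1$, and the derivative of the left-hand side with respect to $\lambda$ is non-zero at this solution by \eqref{eq-support}. The implicit function theorem shows that the norm is of class $C^\infty$ on $X\setminus\{0\}$.
\end{example}

\end{document}
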